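\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{On the Rate of Convergence of the Shuffling Algorithm for Domino Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shuffling algorithm for domino tilings of the Aztec diamond induces a dynamics of interlacing particles. On a fixed number of lines this dynamics is known to converge to Warren's interlacing Brownian motions, as Nordenstam conjectured. We find the exact order of the error, for any number of lines. The two processes can be coupled so that, on the first $n$ lines and up to time $N$, corresponding particles stay within $O(n+\log N)$ of each other, and no coupling does better.

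In particular, the diffusive approximation is uniform on the first $n$ lines if and only if $n=o(\sqrt N)$. The proof combines the time reversal of the shuffle with a coupling of simple random walk and Brownian motion whose error at each given time is of order one.
\end{abstract}
\maketitle

\section{Introduction}

One of the most concrete links between random tilings and random matrices is the \emph{shuffling algorithm} \cite{EKLP,Propp}, which grows a uniformly random domino tiling of the Aztec diamond one order at a time. Nordenstam \cite{N} recast it as a process of interlacing particles $X^k_i(t)$, $1\le i\le k$, with $k$ particles on line $k$. He showed that under the rescaling
\begin{equation}\label{eq:scale}
\tilde X^k_i(t)=\frac{X^k_i(Nt)-\frac12Nt}{\frac12\sqrt N}
\end{equation}
each line converges to a Dyson Brownian motion, in finite dimensional distributions. He conjectured that the whole array converges to Warren's process $W^k_i(t)$ of interlacing Brownian motions \cite{W}. Gorin and Shkolnikov \cite{GS} proved the conjecture, in the locally uniform topology and for a large class of driving processes. In these results the number of lines is fixed and there is no rate.

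In this article we determine how far apart the two processes are, for every number of lines and every length of time. They are defined in sections~\ref{sec:particles} and~\ref{sec:warren}. For now, extend $X$ to real times by linear interpolation and, given a coupling of $X$ and $W$ and integers $n,N\ge1$, put
\[
\Delta(n,N)=\max_{1\le i\le k\le n}\ \sup_{0\le t\le N}\bigl|2X^k_i(t)-t-W^k_i(t)\bigr|.
\]

\begin{thm}\label{thm:main}
There is a coupling of the infinite arrays $X$ and $W$ such that, for every $r\ge1$ and all $n,N\ge1$,
\[
\bigl(\E\,\Delta(n,N)^r\bigr)^{1/r}\le C_r\,(n+\log N),
\]
where $C_r$ depends only on $r$. Moreover, for an absolute constant $C$, almost surely $\Delta(n,N)\le C(n+\log N)$ for all but finitely many pairs $(n,N)$.
\end{thm}

Both terms are necessary, even for a single particle.

\begin{thm}\label{thm:lower}
For $N$ larger than an absolute constant, every $n\geq1$ and every coupling of $X^n_n$ with $W^n_n$, with probability at least $1-e^{-\sqrt N}$,
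\[
\sup_{0\le t\le N}\bigl|2X^n_n(t)-t-W^n_n(t)\bigr|\ge n+\tfrac1{22}\log N .
\]
\end{thm}

This gives the sharp form of both Nordenstam's theorem and his conjecture.

\begin{cor}\label{cor:rate}
Consider the first $n$ lines of $\tilde X$ and of $W$ on the time interval $[0,1]$, with the supremum norm over times and particles. The $r$-Wasserstein distance between their laws lies between two positive multiples of
\[
\frac{n+\log N}{\sqrt N},
\]
with constants depending only on $r$. For $n=n(N)$, they can be coupled so that their distance tends to zero in probability if and only if $n=o(\sqrt N)$. The same two statements hold for line $n$ alone and the Dyson Brownian motion of $n$ particles.
\end{cor}

To place this among earlier work, note that the particles $X^k_k$ are last passage times. The standard way to compare such quantities with their Brownian analogues, used by Glynn and Whitt \cite{GW} and Bodineau and Martin \cite{BM}, is to apply the Koml\'os--Major--Tusn\'ady (KMT) coupling \cite{KMT} on each line and add up the worst errors. Baik and Suidan \cite{BS} use the KMT coupling for a growing number of non-intersecting walks. For our array this method gives $O(n\log(nN))$. Theorem~\ref{thm:main} says that the logarithm has to be paid only once, and that each further line costs a constant. Other related results describe the GUE minor process at a fixed time on a fixed number of lines \cite{JN,AG}, or the edge of one line with many particles \cite{DNV}.

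The key to the proof is that an error travels through the array along a \emph{chain}, which runs backwards in time and changes line at near collisions (section~\ref{sec:warren}). We build a coupling of a walk and a Brownian motion whose error is large only where the walk is locally rough (section~\ref{sec:coupling}). It then remains to show that chains cannot seek out the rough places. For this we reverse the shuffle, which makes chains adapted to the filtration (section~\ref{sec:backwards}). Two estimates at a fixed time are needed along the way (section~\ref{sec:fixed}), and the pieces are put together in section~\ref{sec:asymptotics}.

Positive constants $c$ and $C$ may change from line to line. They may depend on auxiliary parameters called $A$, $K$ and $r$, but never on $n$ or on any time.

\section{The Aztec Diamond Particle Process}\label{sec:particles}

A \emph{particle} is a pair $p=(k,i)$ with $1\le i\le k$. Its \emph{parents} are $p^-=(k-1,i-1)$ and $p^+=(k-1,i)$, when these exist. Conditions that involve a missing parent are void. A particle and one of its parents form an \emph{edge}.

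The process of \cite{N} starts from $X^k_i(0)=i$. At time $t=1,2,\dots$ the lines are updated in increasing order, and $X^k_i(t)$ is the point of $[X^{k-1}_{i-1}(t)+1,\,X^{k-1}_i(t)]$ closest to $X^k_i(t-1)+\beta^k_i(t)$. Here the $\beta^k_i(t)\in\{0,1\}$ are independent fair coins. The relation to dominoes is explained in \cite[section 4]{N}.

We use the symmetric coordinates
\[
Z^p(t)=2X^k_i(t)-t-k-1,\qquad \xi^p(t)=2\beta^k_i(t)-1,\qquad S^p(t)=\sum_{u=1}^t\xi^p(u).
\]
Then $|Z^p(t)|\le t+k-1$, consecutive lines have opposite parity, and interlacing reads $Z^{p^-}<Z^p<Z^{p^+}$. Particle $p$ takes the step $\xi^p(t)$ unless this would violate interlacing with its parents. In that case it takes the step $-\xi^p(t)$, and we say that it is \emph{pushed}, up or down, at time $t$. Let $\Pi^p(a,b]$ be the number of pushes of $p$ at times in $(a,b]$.

The edge between $p$ and a parent $q$ is \emph{tight} at time $t$ if $Z^q(t)=Z^p(t-1)$. The two particles are then at distance $1$ at times $t-1$ and $t$. At most one parent of $p$ is tight with it. If one is, then $p$ has one allowed step, and otherwise it has two.

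Let $\pi_M$ be the law of a sum of $M$ fair signs and let $h(z)=\prod_{i<j}(z_j-z_i)$. We need the law at a fixed time, see \cite[sections 2 and 7]{N} and \cite{J,BF}. For $j\le k$, the joint law of lines $j,\dots,k$ of $Z(t)$ is proportional to
\begin{equation}\label{eq:law}
h(z^j)\,h(z^k)\prod_{i=1}^k\pi_{t+k-1}(z^k_i)
\end{equation}
on interlacing configurations with the right parities. In particular the lower lines are uniform given line $k$, and line $k$ is the orthogonal polynomial ensemble with the Krawtchouk weight $\pi_{t+k-1}$.

We will use the following fact about an orthogonal polynomial ensemble of $k$ points \cite[Theorem 7]{HKPV}. Let $P$ be the orthogonal projection, in $L^2$ of the weight, onto polynomials of degree less than $k$. Then the number of points in a set $E$ is distributed as a sum of independent Bernoulli variables whose parameters are the eigenvalues of $P\one_EP$.

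\section{Interlacing Brownian motions}\label{sec:warren}

Let $B^p$ be independent standard Brownian motions. Warren's process \cite{W} starts at the origin and is built line by line, with $W^p$ equal to $B^p$ reflected in the interval $[W^{p^-},W^{p^+}]$. See \cite{BKR,GS} for the reflection map. Thus $W^{p^-}\le W^p\le W^{p^+}$, and
\begin{equation}\label{eq:refl}
W^p(t)-W^p(s)\le B^p(t)-B^p(s)\qquad\text{if $W^p>W^{p^-}$ on $(s,t]$.}
\end{equation}
The opposite inequality holds if $W^p<W^{p^+}$ on $(s,t]$. Warren showed that line $k$ is a Dyson Brownian motion. That is, it has the law of the eigenvalue process of a $k\times k$ Hermitian Brownian motion $H_k$. At time $t$ it is the orthogonal polynomial ensemble with weight $e^{-x^2/2t}$.

Gorin and Shkolnikov deduce convergence from the continuity of the reflection map. We need a quantitative version that remembers where errors are picked up. Fix $n$ and consider the first $n$ lines. For integer $s$ and real $t$ put
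\[
e^p(s)=\sup_{s\le t<s+1}|B^p(t)-S^p(s)|,\qquad
\epsilon(t)=\max_p\bigl|W^p(t)-Z^p(\lfloor t\rfloor)\bigr|.
\]
Let $T_0\le T_1$ be integers. A \emph{chain} consists of particles $p_0,\dots,p_\ell$, each a parent of the previous one, and integer times $T_1\ge s_1\ge\dots\ge s_\ell\ge T_0$. Note that $\ell<n$. At its $j$th \emph{corner} the chain passes from $p_{j-1}$ to $p_j$ at time $s_j$, across the gap $g_j=|Z^{p_{j-1}}(s_j)-Z^{p_j}(s_j)|$. The \emph{value} of the chain is
\[
V=\sum_{j=1}^{\ell}\bigl(e^{p_{j-1}}(s_j)+e^{p_j}(s_j)-g_j\bigr)-\sum_{j=1}^{\ell-1}\Pi^{p_j}(s_{j+1},s_j],
\]
which is zero if $\ell=0$.

\begin{lemma}\label{lem:chain}
Let $e^*$ be the maximum of $e^p(s)$ over the first $n$ lines and $s\le T_1$. Then
\[
\sup_{T_0\le t\le T_1}\epsilon(t)\le\epsilon(T_0)+2n+2e^*+\max_{\text{chains}}V .
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to bound $f^p(t)=W^p(t)-Z^p(\lfloor t\rfloor)$ from above, say at $(p_0,t_0)$. Given $p=p_{j-1}$ and $t_{j-1}$, let $t_j$ be the last time in $[T_0,t_{j-1}]$ at which either $W^p=W^{p^-}$ or $Z^p$ is pushed down. If there is no such time, put $t_j=T_0$ and stop after this step. Write $s_j=\lfloor t_j\rfloor$. All pushes of $p$ in $(s_j,s_{j-1}]$ are upwards, so \eqref{eq:refl} gives
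\[
f^p(t_{j-1})\le f^p(t_j)+e^p(s_{j-1})+e^p(s_j)-2\Pi^p(s_j,s_{j-1}].
\]
If $W^p(t_j)=W^{p^-}(t_j)$, take $p_j=p^-$. Then $f^p(t_j)=f^{p_j}(t_j)-g_j$. If instead $Z^p$ is pushed down at $t_j$, take $p_j=p^+$. Then $g_j=1$ and $f^p(t_j)\le f^{p_j}(t_j)-g_j+2$. Adding up these inequalities proves the lemma.
\end{proof}

Observe that the penalties in $V$ involve only the discrete process.

\section{Coupling a single walk}\label{sec:coupling}

Let $S$ be a simple random walk. Attach to the times $u=1,2,\dots$ i.i.d.\ \emph{marks} $\eta(u)\ge0$, independent of $S$, with $\E e^{\eta/4}<\infty$. The \emph{roughness} of an interval $I=(a,b]$ with integer endpoints, always intersected with $(0,\infty)$, is
\[
\rho(I)=\max_{(u,v]\subset I}\frac{(S(v)-S(u))^2}{v-u}+\max_{u\in I}\eta(u).
\]
It increases with $I$ and is at least $1$. Since $\E e^{S(m)^2/4m}\le\sqrt2$, we have
\begin{equation}\label{eq:rough}
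\E e^{\rho(I)/4}\le C|I|^3 .
\end{equation}
Put $\phi(m,\rho)=\min\{m^{1/2}\rho^{1/2},\,m^{-1/2}\rho^{3/2}\}$. Sums over $m$ will run over $m=1,2,4,\dots$. The sum $\sum_m\phi(m,R)$ is geometric on both sides of $m=R$, and $\phi$ increases with $\rho$. Hence for $R\ge1$ and $\alpha>0$,
\begin{equation}\label{eq:phisum}
\sum_m\phi(m,R+\alpha\log m)\le C_\alpha R .
\end{equation}

\begin{prop}\label{prop:coupling}
For a suitable fixed law of the marks and every power of two $T$, one can couple $(S,\eta)$ with a Brownian motion $B$ so that for all integers $0\le s<T$,
\begin{equation}\label{eq:local}
e(s):=\sup_{s\le t<s+1}|B(t)-S(s)|\le C\sum_m\phi\bigl(m,\rho((s-4m,s+4m])\bigr).
\end{equation}
In particular $\E e^{c\,e(s)}\le C$, uniformly in $s<T$ and in $T$.
\end{prop}

We follow the dyadic quantile construction of \cite{KMT}. The cubic error term is of the kind known for the symmetric binomial law \cite{CP}. In the usual construction, however, the lattice causes a rounding error of order one at every scale. We remove it by observing the walk through a noise that leaves conditional means almost unbiased.

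\begin{proof}
The last claim follows from \eqref{eq:local} and \eqref{eq:phisum} with $R=\sup_m(\rho((s-4m,s+4m])-16\log m)$, since $\E e^{R/4}\le C$ by \eqref{eq:rough}.

\emph{Construction.} Let $Y(0)=0$ and $Y(u)=S(u)+\nu(u)$, where the $\nu(u)$ are independent with density $\tau(x)=\frac14(2-|x|)_+$. This density has the following property. For every real $y$, as $x$ runs over the integers of a given parity,
\begin{equation}\label{eq:tau}
\sum_x2\tau(y-x)=1,\qquad\sum_x2\tau(y-x)(x-y)=0 .
\end{equation}
Reveal first $Y(T)$, which has \emph{scale} $m=T$. Then for $m=T/2,T/4,\dots,1$ reveal $Y(u)$ at the odd multiples $u<T$ of $m$, from left to right. These have scale $m$.

Let $F(u)$ be the conditional distribution function of $Y(u)$ given the values revealed earlier, evaluated at $Y(u)$. The $F(u)$ are independent and uniform on $[0,1]$. Let $U(u)$ be further independent uniform variables, and let $\Phi$ be the standard normal distribution function. Define $G(u)$ by
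\[
\Phi(G(u))=\begin{cases}e^{-m}U(u)&\text{if }F(u)<e^{-m},\\ 1-e^{-m}U(u)&\text{if }F(u)>1-e^{-m},\\ F(u)&\text{otherwise.}\end{cases}
\]
The $G(u)$ are independent standard normal variables. For $u<T$ write $a=u-m$ and $b=u+m$, and put
\[
B(0)=0,\qquad B(T)=\sqrt T\,G(T),\qquad B(u)=\tfrac12(B(a)+B(b))+\sqrt{m/2}\,G(u).
\]
On each interval $[u-1,u]$ interpolate linearly and add an independent Brownian bridge $\gamma_u$. After time $T$ continue with independent normal increments. Then $B$ is a Brownian motion. The marks are $\eta(u)=\log(1/U(u))+\max|\gamma_u|^2$.

Define $\zeta(u)$ from $Y$ by the same equations that relate $G(u)$ to $B$. At integer times $Y-B$ is a sum of tent functions, one for each $u$, supported within distance $m$ of $u$ and of height at most $\sqrt m\,|\zeta(u)-G(u)|$. At each time at most one tent of each scale is nonzero. So it suffices to show that
\begin{equation}\label{eq:onestep}
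\sqrt m\,|\zeta(u)-G(u)|\le C\phi(m,\rho),\qquad\text{where }\rho=\rho((u-3m,u+3m]).
\end{equation}
We always have $|\zeta(u)|\le C\sqrt\rho$ and $G(u)^2\le2m+2\rho$. This proves \eqref{eq:onestep} when $\rho\ge c_1m$, for any fixed $c_1>0$. From now on $\rho<c_1m$, with $c_1$ small. We treat the realised value of $\rho$ as a number, and compute with the conditional law given the values revealed before $Y(u)$.

\emph{The conditional density.} Suppose $u<T$. The revealed times next to $a$ and $b$ are $a'=a-m$ and $b'=b+2m$. The values of $Y$ at these four times differ by $O(\sqrt{m\rho})$, and hence so do all values of $S$ that are compatible with them. Given also $S(a')$ and $S(b')$, the probability that $(S(a),S(b))=(x,x')$ is proportional to
\[
\tau(Y(a)-x)\,\tau(Y(b)-x')\,\pi_m(x-S(a'))\,\pi_{2m}(x'-x)\,\pi_{2m}(S(b')-x').
\]
If $a=0$ then $S(a)=Y(a)=0$, and if $b=T$ the last factor is absent. Since
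\begin{equation}\label{eq:ratio}
\frac{\pi_m(y+2)}{\pi_m(y)}=\frac{m-y}{m+y+2},
\end{equation}
the product of the $\pi$ factors is constant up to a factor $1+O(\sqrt{\rho/m})$. By \eqref{eq:tau}, the conditional means of $S(a)-Y(a)$ and $S(b)-Y(b)$ are therefore $O(\sqrt{\rho/m})$.

For $|y|\le m/2$ of the right parity, Stirling's formula gives
\[
\pi_m(y)=\sqrt{2/\pi m}\,\exp\bigl(-m\Lambda(y/m)+O(1/m+y^2/m^2)\bigr),
\]
where $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(x)=1/(1-x^2)$. Put $\mu=\frac12(S(b)-S(a))$ and $z=x-\frac12(S(a)+S(b))$. Given $S(a)$ and $S(b)$, and for $|z|\le m/4$, the probability that $S(u)=x$ is
\[
\frac{\pi_m(\mu+z)\pi_m(\mu-z)}{\pi_{2m}(2\mu)}
=\frac2{\sqrt{\pi m}}\exp\Bigl(-\frac{z^2}m+O\Bigl(\frac1m+\frac{\mu^2+z^2}{m^2}+\frac{z^2(\mu^2+z^2)}{m^3}\Bigr)\Bigr).
\]
The density of $Y(u)$ at $y=\frac12(Y(a)+Y(b))+\zeta\sqrt{m/2}$ is obtained by summing this against $\tau(y-x)$ and averaging over $S(a)$ and $S(b)$. In this average $z=\zeta\sqrt{m/2}+\sigma$, where
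\[
\sigma=(x-y)-\tfrac12(S(a)-Y(a))-\tfrac12(S(b)-Y(b)).
\]
We have $|\sigma|\le4$, and $\sigma$ has mean $O(\sqrt{\rho/m})$ by \eqref{eq:tau} and the previous paragraph. So the average of $\exp(-\sqrt{2/m}\,\zeta\sigma)$ is $\exp O((|\zeta|\sqrt\rho+\zeta^2)/m)$. It follows that the conditional density of $\zeta(u)$ is
\begin{equation}\label{eq:density}
\Phi'(\zeta)\exp O\Bigl(\frac{(1+\zeta^2)(\rho+\zeta^2)}m\Bigr)\qquad\text{for }|\zeta|\le c_2\sqrt m .
\end{equation}
The implied constant is absolute once $c_1$ and $c_2$ are small. By Hoeffding's inequality for sampling without replacement, the mass outside this range is at most $Ce^{-c_3m}$, where $c_3$ depends on $c_2$. For $u=T$ the same two statements follow directly from the formula for $\pi_T$, \eqref{eq:tau} and Hoeffding's inequality.

\emph{The quantiles.} By symmetry assume that the realised value $\zeta_0=\zeta(u)$ is nonnegative. Put $\kappa=(1+\zeta_0^2)\rho/m$ and $\bar\Phi=1-\Phi$. Since $\zeta_0^2\le C\rho$, the error exponent in \eqref{eq:density} at $\zeta_0+x$ is at most $C\kappa+\psi(x)$ in absolute value, where $\psi(x)=Cx^2(\rho+x^2)/m$. Choose $c_2$ and then $c_1$ so small that $\psi(x)\le x^2/4$ for $0\le x\le c_2\sqrt m$.

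The overshoot $x$ of a standard normal variable conditioned to exceed $\zeta_0$ is stochastically dominated by the modulus of a standard normal variable. So the averages of $e^{\pm\psi(x)}\one\{\zeta_0+x\le c_2\sqrt m\}$ are $1+O(\rho/m)$. For small $c_1$ we also have $e^{-c_3m}\le C\bar\Phi(\zeta_0)/m$. Hence
\[
1-F(u)=\bar\Phi(\zeta_0)\,e^{O(\kappa)} .
\]
As $\kappa\le c_1(1+\zeta_0^2)$, this lies in $[e^{-m},0.6]$ if $c_1$ is small. Thus $\Phi(G(u))=F(u)$ and $G(u)\ge-1$. Finally $-(\log\bar\Phi)'(x)\ge c(2+x)$ for $x\ge-1$, so
\[
|G(u)-\zeta_0|\le \frac{C\kappa}{1+\zeta_0}\le \frac{C\rho^{3/2}}m .
\]
This is \eqref{eq:onestep}.
\end{proof}

From now on each $S^p$ is coupled with marks $\eta^p$ and with $B^p$ in this way, independently for different $p$, and with the same horizon $T$. We write $\rho^p$ for its roughness.

\section{Estimates at a fixed time}\label{sec:fixed}

At early times both processes are so concentrated that the coupling does not matter.

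\begin{lemma}\label{lem:early}
For large $n$ and any coupling, $\epsilon(t)\le Cn$ for all $t\le\lceil n^{3/2}\rceil$, with probability at least $1-e^{-cn^{3/8}}$.
\end{lemma}

\begin{proof}
A net argument on the unit sphere and the reflection principle give the standard bound $\Prob[\sup_{u\le t}\|H_k(u)\|>C\sqrt{nt}]\le e^{-n}$ for $k\le n$. With $t=n$ this settles all times up to $n$, because $|Z^p|\le2n$ there. With $t=1$ and Weyl's inequality it reduces the remaining times to integers.

Fix $k\le n$ and an integer $t\in[n,\lceil n^{3/2}\rceil]$. Put $w=\lfloor\sqrt n\rfloor$ and $m=k+w$. For the Krawtchouk weight and for the Gaussian weight, let $J$ be multiplication by $x$, compressed to the polynomials of degree less than $m$. These are Jacobi matrices with zero diagonal, and with off-diagonal entries $\sqrt{j(t+k-j)}$ and $\sqrt{jt}$ respectively, $1\le j<m$. Both have norm at most $R=Cn^{5/4}$. They differ in norm by at most $3n$, so their ordered eigenvalues $\theta_1\le\dots\le\theta_m$ differ by at most $3n$.

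We claim that in either ensemble the $i$th point from the left lies in $[\theta_i-n,\theta_{i+w}+n]$, except with probability $e^{-cn^{3/8}}$. Let $f$ be a polynomial of degree less than $k$ that is orthogonal to the $k-i$ top eigenvectors of $J$. Let $Q$ be the Chebyshev polynomial of degree $w$, transplanted from $[-1,1]$ to $[\theta_{i+w}-2R,\theta_{i+w}]$. Since $Qf$ has degree less than $m$, we have $Qf=Q(J)f$, and so $\|Qf\|\le\|f\|$. On $E=(\theta_{i+w}+n,\infty)$ we have $Q\ge\frac12\exp(cw\sqrt{n/R})$. Hence $\|f\one_E\|\le e^{-cn^{3/8}}\|f\|$.

Thus all but $k-i$ of the eigenvalues of $P\one_EP$ are at most $e^{-cn^{3/8}}$. By the fact quoted in section~\ref{sec:particles}, the probability of more than $k-i$ points in $E$ is at most $ke^{-cn^{3/8}}$. The lower bound is symmetric, which proves the claim.

It remains to see that $\theta_{i+w}-\theta_i\le Cn$ for the Gaussian weight. The numbers $\theta_j/\sqrt t$ are the zeros of a Hermite function, which solves $f''+\frac14(4m+2-x^2)f=0$, and they satisfy $x^2\le4m$. Suppose that $w+1$ consecutive zeros span an interval of length $L$. On its middle third the coefficient of $f$ is at least $L^2/36$. By Sturm's comparison theorem that third contains at least $L^2/(18\pi)-1$ zeros. So $L\le C\sqrt w$, and $\theta_{i+w}-\theta_i\le C\sqrt{tw}\le Cn$. A union bound over $k$, $i$ and $t$ finishes the proof.
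\end{proof}

At later times the particles have spread out. Call a configuration \emph{$(K,d)$-sparse} if no $K$ consecutive lines have, between them, $K$ or more particles in an interval of length $d$.

\begin{lemma}\label{lem:sparse}
For every $A\geq1$ there is a $K$ such that, for all integers $s\ge1$, the first $4s^{2/3}$ lines of $Z(s)$ are $(K,s^{1/48})$-sparse with probability at least $1-Cs^{-A}$.
\end{lemma}

\begin{proof}
We may assume that $s$ is large. First consider one line $k\le4s^{2/3}$, and put $M=s+k-1$. The probability of a particle at $z$ is $\sum_{j<k}\psi_j(z)^2\pi_M(z)$, where the $\psi_j$ are the orthonormal Krawtchouk polynomials.

Take $M$ signs and resample each of them independently with probability $\delta=1/(k+1)$. Their sum performs a reversible Markov chain with eigenfunctions $\psi_j$ and eigenvalues $(1-\delta)^j$. Its probability of staying at $z$ is $\sum_j(1-\delta)^j\psi_j(z)^2\pi_M(z)$. If $R$ signs are resampled, the sum is unchanged with probability at most $(R+1)^{-1/2}$, and $\E(R+1)^{-1}\le1/(\delta(M+1))$. So the probability of a particle at $z$ is at most $e\,(\delta(M+1))^{-1/2}\le Cs^{-1/6}$.

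Let $D=s^{1/12}$. The number of particles of line $k$ in an interval of length $D$ is a sum of independent Bernoulli variables with mean at most $Cs^{-1/12}$. It reaches $K_1$ with probability at most $(Cs^{-1/12})^{K_1}$. There are $O(s^2)$ lines and intervals to consider. So for $K_1\ge12(A+2)$, outside an event of probability $Cs^{-A}$,
\begin{equation}\label{eq:oneline}
\text{each line has fewer than $K_1$ particles in every interval of length $D$.}
\end{equation}

Now fix a band of $K$ consecutive lines and an interval $[z,z+d]$, where $z$ is an integer and $d=\lfloor s^{1/48}\rfloor$. By reflection symmetry assume $z\le0$. Let $\mathcal E$ be the set of configurations of the band that satisfy \eqref{eq:oneline} and have at least $K$ particles in $[z,z+d]$. We bound its probability by spreading these particles out.

Given a configuration in $\mathcal E$, choose an open subinterval $I$ of $[z+d,z+d+D]$ of length at least $D/(KK_1+1)$ that contains no particle of the band. List the particles of the band in $[z,\inf I]$ as $q_1,\dots,q_m$ by increasing position, breaking ties by line. Then $K\le m\le2KK_1$. For integers $0\le u_1\le\dots\le u_K\le v:=\lfloor s^{1/24}\rfloor$, move each $q_j$ to the right by $2u_{\min(j,K)}$. Since $v=o(D)$, this preserves the order of the particles, and hence interlacing.

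The weight \eqref{eq:law} decreases by at most a factor $2$. Indeed, the only Vandermonde factors that can decrease join a moved particle to a particle of the same line beyond $I$. By \eqref{eq:oneline} the $j$th such particle is at distance at least $cjD$. So together these factors change by a ratio of at least $1-Cv(\log s)/D$. The moved particles stay to the left of $2D$, so by \eqref{eq:ratio} the factors $\pi$ change by a ratio of at least $1-CvD/s$.

Each configuration in $\mathcal E$ has at least $v^K/K!$ images. It can be recovered from any one of them, given $m$ and the original positions of $q_1,\dots,q_K$. So each image has at most $C(d+1)^K$ preimages. Therefore $\Prob[\mathcal E]\le C(d/v)^K\le Cs^{-K/48}$. Take $K\ge48(A+2)$ and sum over the $O(s^2)$ bands and intervals.
\end{proof}

\section{Shuffling backwards}\label{sec:backwards}

Consider now the first $2n$ lines. Let $\G_t$ be generated by their positions at times $u\ge t$ and by their coins $\xi^p(u)$ and marks $\eta^p(u)$ at times $u>t$. These $\sigma$-fields increase as $t$ decreases.

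In reversed time the higher lines push the lower ones. The idea is not new: Warren \cite{W} has a duality of this kind, and Nordenstam and Young \cite{NY} use the time reversal of a related shuffle. We give the version that we need.

\begin{lemma}\label{lem:reverse}
Given $\G_t$, the pair $(Z(t-1),\xi(t))$ can be sampled as follows.
\begin{enumerate}
\item Sample line $2n$ at time $t-1$ from its conditional law.
\item Update the lines $2n-1,\dots,1$ in this order. Each particle $q$ tosses a fresh fair sign $\hat\xi^q(t)$ and moves to $Z^q(t)+\hat\xi^q(t)$. If this would violate interlacing with the line above at time $t-1$, the sign is \emph{overruled} and $q$ moves to $Z^q(t)-\hat\xi^q(t)$.
\item If $p$ is tight with a parent at time $t$, let $\xi^p(t)$ be a fresh fair sign. Otherwise let $\xi^p(t)=Z^p(t)-Z^p(t-1)$.
\end{enumerate}
In step (2), $q$ has a single allowed move exactly when an edge from $q$ to the line above is tight, and there is at most one such edge.
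\end{lemma}

\begin{proof}
By the Markov property only $Z(t)=y$ matters. Let $x$ be an interlacing configuration with $|x^p-y^p|=1$ for all $p$, and let $F(x,y)$ be the number of tight edges for the transition from $x$ to $y$. This transition has probability $2^{F(x,y)-n(2n+1)}$. By \eqref{eq:law}, $\Prob[Z(t-1)=x]$ depends only on the top line of $x$. So given $y$ and that top line, the law of $x$ is proportional to $2^{F(x,y)}$.

In step (2), the two neighbours of $q$ on the line above have new positions that are distinct, have the parity of $y^q$, and lie weakly on either side of $y^q$. So $q$ has one allowed move if one of them equals $y^q$, which means that this edge is tight, and two allowed moves otherwise. Hence step (2) produces $x$ with probability $2^{F(x,y)-n(2n-1)}$, as required. Step (3) holds because a particle with one allowed forward step takes it whatever its coin shows.
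\end{proof}

From a sparse configuration the reversed dynamics is local for a while, and this gives two estimates.

\begin{lemma}\label{lem:local}
Let $K\le n$, and let $w\geq1$ be an integer with $3Kw^2\le d$ and $w^2\le b$. Let $p$ be on one of the first $n$ lines. The following hold on the event that $Z(b)$ is $(K,d)$-sparse.
\begin{enumerate}
\item[(i)] $\E\bigl[e^{\rho^p((b-w,b])/4}\mid\G_b\bigr]\le Cw^{K+3}$.
\item[(ii)] If $w\ge w_0(K)$ and $p$ is within distance $w$ of a parent at time $b$, then
$\Prob\bigl[\Pi^p(b-w^2,b]\ge1\mid\G_b\bigr]\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the connected component of $p$ in the graph of those edges whose two particles are within $3w^2$ of each other at time $b$. By sparseness $|\mathcal C|<K$, so $\mathcal C$ does not reach line $2n$. No edge leaving $\mathcal C$ can be tight during $(b-w^2,b]$. During that time $\mathcal C$ therefore evolves autonomously, both forwards and backwards.

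(i) Consider a possible history of $\mathcal C$ from time $b-w$ to time $b$, consisting of its positions and forward coins. Suppose it contains $F$ pairs of an edge and a time at which that edge is tight. By Lemma~\ref{lem:reverse} its conditional probability is $2^{F-|\mathcal C|w}\cdot2^{-F}=2^{-|\mathcal C|w}$. The history is determined by the forward coins and the positions at time $b-w$, and for the latter there are at most $(w+1)^K$ choices. So the conditional law of the forward coins is at most $(w+1)^K$ times the uniform law. The marks in $(b-w,b]$ are independent of these coins and of $\G_b$. Now use \eqref{eq:rough}.

(ii) By symmetry let the parent be $p^-$. It belongs to $\mathcal C$. Consider the walks formed by the signs $\hat\xi^q$, $q\in\mathcal C$, over these $w^2$ steps. With probability at least $c$, the walk of $p^-$ ends above $(K+1)w$ and all the others have oscillation at most $w$.

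On this event no particle $q\neq p^-$ of the $j$th highest line of $\mathcal C$ gets more than $jw$ to the right of its position at time $b$, as long as that line is not below the line of $p$. This follows by induction on $j$. At the last time the sign of $q$ was overruled in favour of a step to the right, $q$ was adjacent to a particle of $\mathcal C$ on the line above, which started to its left. Since then, or since time $b$ if there is no such time, $q$ has gained at most $w$.

In particular $p$ gains at most $Kw$. If the edge from $p$ to $p^-$ were never tight, the sign of $p^-$ would never be overruled in favour of a step to the left. Then $p^-$ would gain more than $(K+1)w$ and overtake $p$, which is impossible. So the edge is tight at some time. By step (3) of Lemma~\ref{lem:reverse}, $p$ is pushed at the first such time with conditional probability $\frac12$.
\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

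We can now bound the values of all chains at once.

\begin{prop}\label{prop:late}
Fix $A\ge1$ and let $n$ be large. Let $T_0$ and $T_1$ be integers with
\[
n^{3/2}\le T_0\le T_1<T,\qquad \log T_1\le T_0^{1/300}.
\]
Then with probability at least $1-CT_0^{-A}$,
\[
\sup_{T_0\le t\le T_1}\epsilon(t)\le\epsilon(T_0)+C(n+\log T_1).
\]
\end{prop}

\begin{proof}
Take $K$ from Lemma~\ref{lem:sparse} with exponent $A+1$. Put $d=(T_0/2)^{1/48}$ and $w_*=T_0^{1/100}$. For large $n$, both $d/w_*^2$ and $w_*/\log T_1$ exceed any given constant. In this proof, sparse means $(K,d)$-sparse on the first $2n$ lines.

Let $\Omega$ be the event that $Z(s)$ is sparse for all $s\ge T_0$, and that $\rho^p((0,u])\le C\log u$ for all $u\ge T_1$ and all $p$ on the first $n$ lines. By Lemma~\ref{lem:sparse} and \eqref{eq:rough} it has probability at least $1-CT_0^{-A}$.

On $\Omega$, \eqref{eq:local} and \eqref{eq:phisum} give $e^*\le C\log T_1$. Also, the terms of \eqref{eq:local} with $4m>w_*$ contribute $O(w_*^{-1/2}(\log T_1)^{3/2})=O(1)$. Put $\alpha=4K(K+7)$ and apply \eqref{eq:phisum} to the remaining terms. We get a constant $C_0$ such that on $\Omega$, for all $p$ and $s\le T_1$,
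\begin{equation}\label{eq:ebound}
e^p(s)\le C_0\max_{m\le w_*/4}\bigl(\rho^p((s-4m,s+4m])-\alpha\log m\bigr).
\end{equation}
Put $\lambda=1/(8KC_0)$. By Lemma~\ref{lem:chain} it remains to show that $V\le C(n+\log T_1)$ for all chains.

\emph{Step 1: grouping the corners.} Work on $\Omega$ and take a chain with $\ell\geq1$ in which every $g_j\le w_*$. At corner $j$, apply \eqref{eq:ebound} to whichever of $p_{j-1}$ and $p_j$ has the larger error at time $s_j$. Let $m_j$ attain the maximum, and put $w_j=\max(4m_j,g_j)\le w_*$. Call the connected components of $\bigcup_j(s_j-w_j,s_j+w_j]$ \emph{episodes}. They divide the corners into consecutive groups.

An episode contains fewer than $K$ corners. Indeed, the times of consecutive corners in an episode differ by at most $2w_*$. If corners $j,\dots,j+K-1$ were in one episode, then at time $s_j$ the particles $p_j,\dots,p_{j+K-1}$ would lie in an interval of length $5K^2w_*\le d$. This contradicts sparseness.

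Consider an episode $I=(b-w,b]$, which the chain enters on the particle $q$. With the maximum taken over its corners, $\max w_j\le w\le2K\max w_j$. At time $b$ the particle $q$ is within $3w$ of a parent. Let $\mathcal A(q)$ consist of $q$ and its ancestors up to $K$ generations back, and put $\bar\rho=\max_{q'\in\mathcal A(q)}\rho^{q'}(I)$. We have $-\lambda g_j\le C-(K+7)\log g_j$ and $w_j\le4m_jg_j$. So \eqref{eq:ebound} gives, for each corner of the episode,
\[
\lambda\bigl(e^{p_{j-1}}(s_j)+e^{p_j}(s_j)-g_j\bigr)\le\frac{\bar\rho}{4K}-(K+7)\log w_j+C .
\]
The sum over these corners is at most $\bar\rho/4-(K+7)\log w+C$.

This suggests the following definition. For integers $T_0\le b\le a$ and $1\le w\le2Kw_*$, let $E(q,b,w)$ be the event that $Z(b)$ is sparse and $q$ is within $3w$ of a parent at time $b$. Put
\[
\omega(q,a,b,w)=e^{-\lambda\Pi^q(b,a]}\;\one_{E(q,b,w)}\;w^{-K-7}\sum_{q'\in\mathcal A(q)}e^{\rho^{q'}((b-w,b])/4}.
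\]
This variable is $\G_{b-w}$-measurable. Let
\[
\Sigma_L=\sum\ \prod_{i=1}^L\omega(q_{i-1},a_{i-1},b_i,\hat w_i),\qquad a_i=b_i-\hat w_i .
\]
Here the sum runs over all $a_0\le2T_1$, all $q_0$ on the first $n$ lines, and all choices of $T_0\le b_i\le a_{i-1}$, $1\le \hat w_i\le2Kw_*$ and $q_i\in\mathcal A(q_{i-1})$ for $1\le i\le L$.

Suppose our chain has $L\le\ell$ episodes $(a_i,b_i]$, listed backwards in time. Between two episodes it stays on one particle, and $V$ is charged for all pushes of that particle. So the chain gives one term of $\Sigma_L$, with $a_0=b_1$, and
\begin{equation}\label{eq:VSigma}
e^{\lambda V}\le C^L\,\Sigma_L .
\end{equation}

\emph{Step 2: the expectation of $\Sigma_L$.} We no longer restrict to $\Omega$. Fix $q$, $a$ and $w$. Put $v=\max(3w,w_0)$ and $y_b=e^{-\lambda\Pi^q(b,a]}$ for $b\le a$. By Lemma~\ref{lem:local}(ii),
\[
\E[y_b-y_{b-v^2}\mid\G_b]\ge c(1-e^{-\lambda})\,y_b\one_{E(q,b,w)} .
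\]
Sum this over $T_0\le b\le a$. The differences on the left telescope to at most $v^2$, so
\[
\E\Bigl[\sum_b y_b\one_{E(q,b,w)}\Bigm|\G_a\Bigr]\le Cw^2 .
\]
Conditioning first on $\G_b$ and using Lemma~\ref{lem:local}(i), we obtain
\[
\E\Bigl[\sum_{b,w}\omega(q,a,b,w)\Bigm|\G_a\Bigr]\le C\sum_w w^{-K-7}\,w^{K+3}\,w^2\le C .
\]
The first $L-1$ factors in a term of $\Sigma_L$ are $\G_{a_{L-1}}$-measurable, and $|\mathcal A(q)|\le(K+1)^2$. So induction on $L$ gives $\E\Sigma_L\le2T_1n^2C_1^L$ for some constant $C_1$. By Markov's inequality, with probability at least $1-2T_1^{-A}$ we have $\Sigma_L\le T_1^{A+3}(2C_1)^L$ for all $L\ge1$. On the intersection of this event with $\Omega$, \eqref{eq:VSigma} shows that
\begin{equation}\label{eq:short}
V\le C(\ell+\log T_1)\qquad\text{for every chain with all $g_j\le w_*$.}
\end{equation}

\emph{Step 3: long gaps.} Cut an arbitrary chain at the corners with $g_j>w_*$, and apply \eqref{eq:short} to the pieces. Each cut creates one more term $C\log T_1$. But the corner that was cut contributes at most $2e^*-w_*\le C\log T_1-w_*$ to $V$, and this pays for the extra term when $n$ is large. Hence $V\le C(n+\log T_1)$.
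\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Delta_n=\Delta(n,\lfloor e^n\rfloor)$. Since $\Delta(n,N)\le\Delta_{n+\lceil\log N\rceil}$, it is enough to bound $\Delta_n$. Note that $\Delta_n\le n+2+\sup_{t\le\lfloor e^n\rfloor}\epsilon(t)$.

Let $T>e^n$. Use Lemma~\ref{lem:early} up to time $\lceil n^{3/2}\rceil$. Then use Proposition~\ref{prop:late} twice, first from there to time $n^{300}$, and then from $n^{300}$ to $\lfloor e^n\rfloor$. For every $A$ and all large $n$ this gives
\begin{equation}\label{eq:tail}
\Prob[\Delta_n>C_An]\le n^{-A}.
\end{equation}
For all $n$, Lemma~\ref{lem:chain} with $T_0=0$ gives the crude bound $\Delta_n\le Cn(1+e^*)$. The exponential moments in Proposition~\ref{prop:coupling} give $\|e^*\|_{2r}\le Cn$, so $\|\Delta_n\|_{2r}\le Cn^2$. By \eqref{eq:tail} with $A=2r$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:moment}
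\E\Delta_n^r\le(Cn)^r+Cn^{2r}n^{-r}\le Cn^r .
\end{equation}

None of these constants depends on $T$. Give the space of pairs of arrays the product of the locally uniform topologies. The joint laws of $(X,W)$ for $T=1,2,4,\dots$ are tight, because their marginals are fixed. Each $\Delta_n$ is a continuous functional, so any subsequential limit satisfies \eqref{eq:tail} and \eqref{eq:moment}. Such a limit is the required coupling. The almost sure statement follows from \eqref{eq:tail} with $A=2$ and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
At time $0$ the difference equals $2n$. For the logarithm we use the classical argument with steep increments. The particle $p=(n,n)$ has no parent $p^+$, so the increments of $W^p$ are at least those of $B^p$. Let $m=\lfloor\frac15\log N\rfloor$. An increment of $B^p$ over a time $m$ exceeds $2m$ with probability at least $ce^{-2m}/\sqrt m$, and $[0,N]$ contains $\lfloor N/m\rfloor$ disjoint intervals of length $m$. So for large $N$, with probability at least $1-e^{-\sqrt N}$, $W^p$ increases by $2m$ on one of them. The function $2X^n_n(t)-t$ increases by at most $m$ there. Hence the supremum is at least $\max(2n,m/2)\ge n+m/4$.
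\end{proof}

Corollary~\ref{cor:rate} follows from the two theorems, because $W(Nt)/\sqrt N$ is again Warren's process. For bounded $N$ the lower bound comes from time $0$ alone.

\section{Closing Remarks}

The term $n$ cannot be removed by adding a constant to the position of each particle. During the time $[0,n]$ the function $2X^n_n(t)-t$ changes by at most $n$, whereas $W^n_n(n)/n\to2$ in probability. So for $N\geq n$ an error of at least $(\frac12-o(1))n$ remains after any such shift.

At times of order $N$, the spacing in the bulk of line $n$ of $W$ is of order $\sqrt{N/n}$, and the fluctuations at its edge are of order $\sqrt N\,n^{-1/6}$. The error in Theorem~\ref{thm:main} is below the first scale for $n=o(N^{1/3})$ and below the second for $n=o(N^{3/7})$, simultaneously for all lines and all times. We do not claim that these two ranges are optimal. If early times are excluded, the errors from different lines may partly cancel, as Bodineau and Martin suggest for last passage times \cite[section 3.1]{BM}.

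Two things are left open. The probability in \eqref{eq:tail} can be made smaller than any power of $n$, but we have not proved an exponential tail like the one in the KMT theorem. That would require control of clusters of unbounded size in section~\ref{sec:backwards}. Also, the fairness of the coins is essential in \eqref{eq:density}, since a nonzero third moment would contribute an error of order one at every scale. It would be interesting to know whether the rate $n+\log N$ persists for biased coins.

\end{document}
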